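\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\bf\Large A Short Proof of the Boundedness of Bilinear Hilbert Transforms and Maximal Functions along Convex Curves
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B20; Secondary 42B25.
\endgraf {\it Key words and phrases.} Bilinear Hilbert transform, bilinear maximal function, convex curve, smoothing inequality, conditional expectation.}}
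\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad We give a short proof of the theorem of J.~Li and H.~Yu that the bilinear Hilbert transform
$$H_\gamma(f,g)(x):=\mathrm{p.\,v.}\int_{\R}f(x-t)g(x-\gamma(t))\,\frac{\mathrm dt}{t}$$
along a suitable convex $C^3$ curve, and the associated maximal function, map $L^p(\R)\times L^q(\R)$ into $L^r(\R)$ whenever $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q$. The decay due to curvature comes from one $TT^*$ argument and one integration by parts. The range $\frac12<r<1$ comes from an elementary inequality for conditional expectations. No stationary phase, $\sigma$-uniformity, time-frequency analysis or shifted maximal function is used.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Main problem and main result}

Given a curve $\gamma$ and Schwartz functions $f,g$ on $\R$, put
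\begin{align*}
H_\gamma(f,g)(x)&:=\mathrm{p.\,v.}\int_{\R}f(x-t)g(x-\gamma(t))\,\frac{\mathrm dt}{t},\\
M_\gamma(f,g)(x)&:=\sup_{\varepsilon>0}\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}|f(x-t)g(x-\gamma(t))|\dd t.
\end{align*}
The following two theorems on these operators are due to J.~Li and Yu \cite{LY}. Our purpose is to derive them by a short argument from textbook harmonic analysis.

\begin{theorem}\label{thm1}
Suppose that $\gamma\in C^3(\R)$ is odd or even, is convex on $(0,\infty)$, and has $\gamma(0)=\gamma'(0)=0$. Suppose also that, for some $C_1,C_2>0$, the quotient $\kappa:=\gamma'/\gamma''$ satisfies
\begin{equation}\label{hyp}
\lim_{t\to0^+}\kappa(t)=0\qquad\text{and}\qquad C_1\le\kappa'\le C_2\quad\text{on }(0,\infty).
\end{equation}
If $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q$, then $H_\gamma$ extends to $L^p(\R)\times L^q(\R)$ and
$$\|H_\gamma(f,g)\|_r\le C\|f\|_p\|g\|_q.$$
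\end{theorem}

\begin{theorem}\label{thm2}
For the same curves, all $1<p,q\le\infty$ and $\frac1r=\frac1p+\frac1q$,
$$\|M_\gamma(f,g)\|_r\le C\|f\|_p\|g\|_q.$$
\end{theorem}

\begin{remark}
Theorem \ref{thm1} covers the full range $\frac12<r<\infty$. The exponents $p,q$ must be taken finite there. Indeed, $\gamma(\tau)/\tau$ tends to $0$ as $\tau\to0^+$ and to $\infty$ as $\tau\to\infty$ (Subsection \ref{s2.1}). For small $\tau$, take $f=\chi_{[-\tau/2,-2\gamma(\tau)]}$ and $g=\chi_{[-2\gamma(\tau),2\gamma(\tau)]}$. Then $H_\gamma(f,g)\gs\log(\tau/\gamma(\tau))$ on $[-\gamma(\tau),\gamma(\tau)]$, which excludes $p=\infty$. For odd $\gamma$ and large $\tau$, take $f=\chi_{[-2\tau,2\tau]}$ and $g=\chi_{[-\gamma(\tau)/2,-2\tau]}$. Then $H_\gamma(f,g)\gs\log(\gamma(\tau)/\tau)$ on $[-\tau,\tau]$, which excludes $q=\infty$.
\end{remark}

\begin{remark}
Only $\gamma\in C^1(\R)\cap C^3(\R\setminus\{0\})$ is used below. Thus $|t|^\alpha$ and $\operatorname{sgn}(t)|t|^\alpha$ are admitted for every $\alpha>1$.
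\end{remark}

\begin{remark}
We keep the customary outline of \cite{Li2,LX,LY}: prove decay in the frequency parameters at one pair of exponents, control the growth at the other pairs, and interpolate. The simplifications are the following.

\begin{itemize}
\item[$\star$] \emph{The decay.} In \cite[Section 5]{LY} it is obtained by combining two estimates, which rest on stationary phase, H\"ormander's theorem and $\sigma$-uniformity. Lemma \ref{smooth} replaces both. Bounding the norm of an operator $K$ by means of the Hilbert--Schmidt norm of $KK^*$ removes one input and leaves four copies of the other, evaluated at four points. An explicit vector field moves one of these points and fixes the other three, so that one integration by parts suffices. The estimate is uniform as $\gamma(t)/t$ tends to $0$ or $\infty$, and no comparison between scale and frequency is needed.

\item[$\star$] \emph{The range $r<1$.} In \cite[Section 6]{LY} this requires exceptional sets, Whitney decompositions, trees, sizes and BMO estimates. We observe that a single-scale piece of $H_\gamma(f,g)$, averaged over an interval of its own scale, is at most a constant times $Mf\cdot Mg$. For $r\le1$ such averages control the $L^r$ quasi-norm of the sum over all scales (Lemma \ref{concave}). The resulting bound does not grow with the frequency at all.

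\item[$\star$] \emph{The decomposition.} We do not split the operator into low, off-diagonal and diagonal parts. From each frequency piece we subtract an explicit product. The products add up to paraproducts, and one proposition handles all the remainders. The paraproducts take the place of the terms of order zero in the Taylor expansion of \cite[Section 3]{LY}, which do not decay in the frequency parameters.
\end{itemize}
\end{remark}

\subsection{Background and motivation}

We recall the results closest to Theorems \ref{thm1} and \ref{thm2}.

\begin{itemize}
\item[$\diamondsuit$] For $\gamma(t)=-t$ there is no curvature. The bounds for $r>\frac23$ are then the theorems of Lacey and Thiele \cite{LT1,LT2} and of Lacey \cite{La}.

\item[$\diamondsuit$] The first curved case, $\gamma(t)=t^d$ with $p=q=2$, is due to X.~Li \cite{Li2}. More general curves were treated by Lie \cite{Lie1,Lie2}, Guo and Xiao \cite{GX}, and Gaitan and Lie \cite{GaL}. For polynomials, X.~Li and Xiao \cite{LX} passed below $r=1$, and for monomials they reached $r>\frac12$.

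\item[$\diamondsuit$] All these curved results depend on a single-scale smoothing inequality, first proved for the parabola by Bourgain \cite{Bo}. Later proofs include the microlocal ones of Christ \cite{Ch} and of Christ, Durcik and Roos \cite{CDR}, and the proof by additive combinatorics of Durcik and Roos \cite{DR}. Hsu and Lin \cite{HsL} treat $C^4$ curves by combining the Cauchy--Schwarz inequality on the Fourier side with stationary phase and van der Corput estimates.

\item[$\diamondsuit$] There are also more recent routes to $r<1$. Christ and Zhou \cite{CZ} use a Calder\'on--Zygmund decomposition for lacunary bilinear maximal functions. For multilinear operators along monomial curves, Hu and Lie \cite{HuL} use shifted square functions and restricted weak-type interpolation, while Guo, X.~Li and Zhan \cite{GLZ} develop estimates for translated paraproducts. Each of these papers takes its smoothing inequality from other work, and each has a loss in the frequency parameter that must be absorbed by interpolation.
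\end{itemize}

Several of the ideas below come from elsewhere.

\begin{itemize}
\item[$\rhd$] Passing by two applications of the Cauchy--Schwarz inequality to four points that vary independently is a device from Tao's work on expanding polynomials over finite fields \cite{Ta}; see also Peluse \cite{Pe}. Lemma \ref{smooth} is a Euclidean counterpart. Its hypothesis is a form of the web curvature condition of \cite{Ch}.

\item[$\rhd$] Lemma \ref{concave} is a case of the concave function inequality of martingale theory \cite{BG,Bu}, and the proof we include is the classical one; see also \cite{Ga}. We have not seen it applied to these operators before.

\item[$\rhd$] Lemma \ref{single} is known in various forms \cite{LX,LY,CZ,GLZ}, and we follow the argument of \cite{CZ}. Paraproducts with two different scales were studied by X.~Li \cite{Li1}. We estimate ours by the reverse square function inequality, as in \cite{GLZ}.
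\end{itemize}

\subsection{Organization and notations}

\begin{itemize}
\item[$\bullet$] Section \ref{s2} lists the standard tools, removes finitely many scales, and decomposes the two operators.
\item[$\bullet$] Section \ref{s3} bounds the paraproduct part $H^1_\gamma$.
\item[$\bullet$] Section \ref{s4} proves the smoothing inequality and the decay of the remainders.
\item[$\bullet$] Section \ref{s5} sums the remainders over all scales and completes the proof of Theorem \ref{thm1}.
\item[$\bullet$] Section \ref{s6} deduces Theorem \ref{thm2}.
\end{itemize}

Constants implied by $\ls$ and $\approx$ may depend on $\gamma$, on the exponents and on two fixed cutoff functions. Unless stated otherwise, $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q$. The Hardy--Littlewood maximal operator is $M$, and $\|(f_j)\|_{L^p(\ell^2)}:=\|(\sum_j|f_j|^2)^{1/2}\|_p$. Fix a smooth function $\varphi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $P_c$ be the Fourier multiplier operator with symbol $\varphi(c\xi)$. Finally, $\D$ is the space of functions with Fourier transform in $C_c^\infty(\R\setminus\{0\})$. It is dense in $L^p$.

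\section{Preliminaries}\label{s2}

Besides the maximal theorem and Bernstein's inequality, we quote only the following standard facts. For (i) and (ii) see \cite[Chapters 5 and 6]{G1}. For (iii) and (iv) see \cite[Sections 2.2 and 7.2]{G2}; a short derivation of (iii) from the square function characterization of $H^r$ is also given in \cite[Section 2.1]{GLZ}.

\begin{lemma}\label{tools}
Let $c_j>0$ and $2\le c_{j+1}/c_j\le A$ for $j\in\Z$. The following hold with constants depending only on $A$ and the exponents.
\begin{enumerate}
\item[\rm(i)] $\|(Mf_j)\|_{L^p(\ell^2)}\ls\|(f_j)\|_{L^p(\ell^2)}$ and $\|(P_{c_j}f-P_{c_{j+1}}f)\|_{L^p(\ell^2)}\ls\|f\|_p$.
\item[\rm(ii)] If $K\in C^1_c(\R)$, $|\hat K|\le A$ and $|K'(x)|\le Ax^{-2}$, then $\|K*f\|_p\ls\|f\|_p$.
\item[\rm(iii)] If $F_j$ are finitely many Schwartz functions and $\hat F_j$ is supported in $\{A^{-1}\le c_j|\xi|\le A\}$, then $\|\sum_jF_j\|_r\ls\|(F_j)\|_{L^r(\ell^2)}$ for every $0<r<\infty$.
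\item[\rm(iv)] Suppose that a bilinear operator maps $L^{p_i}\times L^{q_i}$ to $L^{r_i}$ with norm $N_i$ for $i=0,1$, where $1\le p_i,q_i<\infty$ and $0<r_i<\infty$. Let $0<\theta<1$ and $(\frac1p,\frac1q,\frac1r)=(1-\theta)(\frac1{p_0},\frac1{q_0},\frac1{r_0})+\theta(\frac1{p_1},\frac1{q_1},\frac1{r_1})$. Then it maps $L^p\times L^q$ to $L^r$ with norm $\ls N_0^{1-\theta}N_1^\theta$.
\end{enumerate}
\end{lemma}

\subsection{The curve $\gamma$}\label{s2.1}

Since $\kappa$ is defined on $(0,\infty)$, convexity gives $\gamma''>0$ and $\gamma'>0$ there. By \eqref{hyp}, $C_1t\le\kappa(t)\le C_2t$. Integrating $(\log\gamma')'=1/\kappa$, we find
$$2^{1/C_2}\le\frac{\gamma'(2t)}{\gamma'(t)}\le2^{1/C_1},\qquad\text{and hence}\qquad\gamma(t)\approx t\gamma'(t),\qquad t>0.$$
For $j\in\Z$ put
$$a_j:=2^j,\qquad b_j:=\gamma(2^j),\qquad\Gamma_j(t):=\frac{\gamma(a_jt)}{b_j},\qquad\kappa_j(t):=\frac{\Gamma_j'(t)}{\Gamma_j''(t)}=\frac{\kappa(a_jt)}{a_j}.$$
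Then
\begin{equation}\label{scales}
2\le\frac{b_{j+1}}{b_j}\ls1,\qquad\lim_{j\to-\infty}\frac{b_j}{a_j}=0,\qquad\lim_{j\to\infty}\frac{b_j}{a_j}=\infty,
\end{equation}
and, uniformly in $j$,
\begin{equation}\label{uniform}
\Gamma_j\approx\Gamma_j'\approx\Gamma_j''\approx\kappa_j\approx\kappa_j'\approx1\qquad\text{on }[\tfrac12,2].
\end{equation}
Differentiating the relations $(1/\Gamma_j')'=-1/(\kappa_j\Gamma_j')$ and $(1/(\Gamma_j^{-1})')'\circ\Gamma_j=1/\kappa_j$ gives
\begin{equation}\label{curv}
\Big(\frac1{\Gamma_j'}\Big)''=\frac{1+\kappa_j'}{\kappa_j^2\,\Gamma_j'}\approx1,\qquad
-\Big(\frac1{(\Gamma_j^{-1})'}\Big)''\circ\Gamma_j=\frac{\kappa_j'}{\kappa_j^2\,\Gamma_j'}\approx1\qquad\text{on }[\tfrac12,2].
\end{equation}
On $[-2,-\frac12]$ the same statements hold up to signs.

\subsection{Decomposition of $H_\gamma(f,g)$}\label{s2.2}

Choose an even smooth $\psi\ge0$, supported in $\{\frac12\le|t|\le2\}$, with $\sum_j\psi(2^{-j}t)=1$ for $t\ne0$. Define
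$$T_j(f,g)(x):=\int f(x-a_jt)\,g(x-b_j\Gamma_j(t))\,w(t)\dd t,$$
where $w(t):=\psi(t)/t$ in the study of $H_\gamma$ and $w(t):=\psi(t)/|t|$ in the study of $M_\gamma$. The choice will matter in no estimate except those of Section \ref{s3}. By \eqref{uniform},
\begin{equation}\label{HL}
\int|f(x-a_jt)w(t)|\dd t\ls Mf(x),\qquad\int|g(x-b_j\Gamma_j(t))w(t)|\dd t\ls Mg(x).
\end{equation}

Let $E\subset\pm[\frac12,2]$ be an interval on which $|a_j-b_j\Gamma_j'|\ge\sigma>0$. The map $(x,t)\mapsto(x-a_jt,x-b_j\Gamma_j(t))$ is injective on $\R\times E$, and its Jacobian is at least $\sigma$ in absolute value. So, for every interval $I$,
\begin{equation}\label{jac}
\int_I\int_E|f(x-a_jt)g(x-b_j\Gamma_j(t))|\dd t\dd x\le\frac1\sigma\int_{I-a_jE}|f|\int_{I-b_j\Gamma_j(E)}|g|.
\end{equation}

\begin{lemma}\label{single}
Each $T_j$ is bounded from $L^p\times L^q$ to $L^r$, with a norm that may depend on $j$.
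\end{lemma}

\begin{proof}
For $r\ge1$, use the inequalities of Minkowski and H\"older. Let $r<1$ and $f,g\ge0$. For dyadic $\ell$, the set of $t$ with $\frac12\le|t|\le2$ and $\ell<|a_j-b_j\Gamma_j'(t)|\le2\ell$ is empty when $\ell$ is large. By \eqref{uniform}, it always consists of at most four intervals $E$ of length $O(\ell)$. Put $T_E(f,g)(x):=\int_Ef(x-a_jt)g(x-b_j\Gamma_j(t))\dd t$. Clearly $\|T_E(f,g)\|_1\ls\ell\|f\|_s\|g\|_{s'}$ for $1<s<\infty$. Tiling $\R$ by intervals $I$ of length $\ell$ and using \eqref{jac}, we also get
$$\int T_E(f,g)^{\frac12}\le\sum_I\Big(\ell\int_IT_E(f,g)\Big)^{\frac12}\le\sum_I\Big(\int_{I-a_jE}f\int_{I-b_j\Gamma_j(E)}g\Big)^{\frac12}\ls\big(\|f\|_1\|g\|_1\big)^{\frac12}.$$
By interpolation, $\|T_E(f,g)\|_r\ls\ell^{2-1/r}\|f\|_p\|g\|_q$. The $r$-th powers of these bounds are summable over $\ell$.
\end{proof}

By \eqref{scales} and \eqref{uniform} we can fix $J$, depending only on $\gamma$, such that for $|j|\ge J$
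\begin{equation}\label{trans}
|a_j-b_j\Gamma_j'(t)|\approx\max\{a_j,b_j\}\qquad\text{for }\tfrac12\le|t|\le2.
\end{equation}
We also take $J$ so large that $a_j/b_j$ for $j\ge J$, and $b_j/a_j$ for $j\le-J$, are below the constant $\delta_0$ that Lemma \ref{smooth} will supply. From now on $\J$ is a finite subset of $\{j:|j|\ge J\}$, and all estimates are uniform in $\J$.

For Schwartz functions, $\sum_{|j|\le N}T_j(f,g)$ tends pointwise to $H_\gamma(f,g)$. By Lemma \ref{single}, density and Fatou's lemma, Theorem \ref{thm1} therefore reduces to
\begin{equation}\label{goal}
\Big\|\sum_{j\in\J}T_j(f,g)\Big\|_r\ls\|f\|_p\|g\|_q,\qquad f,g\in\D.
\end{equation}

Write
$$u_i:=P_{a_i}f-P_{a_{i+1}}f,\qquad v_k:=P_{b_k}g-P_{b_{k+1}}g.$$
Their Fourier transforms are supported in $\{1/a_{i+1}\le|\xi|\le2/a_i\}$ and $\{1/b_{k+1}\le|\xi|\le2/b_k\}$, respectively. For $f,g\in\D$, we have $f=\sum_iu_i$ and $g=\sum_kv_k$, and both sums are finite. For $m,n\in\Z$ define $T_j^{m,n}(f,g):=T_j(u_{j-m},v_{j-n})$ and
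$$R_j^{m,n}(f,g):=\begin{cases}T_j^{m,n}(f,g)-T_j(u_{j-m},1)\,v_{j-n}&\text{if }m>n,\\[2pt]
T_j^{m,n}(f,g)-u_{j-m}\,T_j(1,v_{j-n})&\text{if }m\le n.\end{cases}$$
To sum the subtracted terms, introduce two convolution operators and a paraproduct:
$$L_1f:=\sum_{j\in\J}T_j(f,1),\qquad L_2g:=\sum_{j\in\J}T_j(1,g),\qquad\Pi(f,g):=\sum_{i<k}u_iv_k.$$
With $i=j-m$ and $k=j-n$, the condition $m>n$ reads $i<k$. The subtracted terms thus add up to $\sum_{i<k}(L_1u_i)v_k+\sum_{i\ge k}u_iL_2v_k$. Since $L_1$ and $L_2$ preserve $\D$ and commute with every $P_c$, we obtain $\sum_{j\in\J}T_j=H^1_\gamma+H^2_\gamma$, where
\begin{equation}\label{dec}
\begin{cases}H^1_\gamma(f,g):=\Pi(L_1f,g)+f\,L_2g-\Pi(f,L_2g),\\[2pt]
H^2_\gamma(f,g):=\sum_{m,n\in\Z}\sum_{j\in\J}R_j^{m,n}(f,g).\end{cases}
\end{equation}

\subsection{Decomposition of $M_\gamma(f,g)$}

With $w(t)=\psi(t)/|t|$ we have $M_\gamma(f,g)\ls\sup_jT_j(|f|,|g|)$. By Lemma \ref{single}, density and monotone convergence, Theorem \ref{thm2} for finite $p,q$ reduces to
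\begin{equation}\label{goalM}
\Big\|\max_{j\in\J}|T_j(f,g)|\Big\|_r\ls\|f\|_p\|g\|_q,\qquad f,g\in\D.
\end{equation}
Here the appropriate splitting is
\begin{equation}\label{decM}
T_j(f,g)=T_j(P_{a_j}f,g)+T_j(f-P_{a_j}f,P_{b_j}g)+\sum_{m,n\ge1}T_j^{m,n}(f,g).
\end{equation}

\section{The boundedness of $H^1_\gamma(f,g)$}\label{s3}

In this section $w(t)=\psi(t)/t$, so that $\int w=0$. By \eqref{uniform}, $T_j(1,\cdot)$ is convolution with $b_j^{-1}k_j(\cdot/b_j)$, where $k_j$ has mean zero, $\|k_j\|_{C^1}\ls1$, and $k_j$ is supported in a fixed bounded interval. In particular $|\hat k_j(\xi)|\ls\min\{|\xi|,|\xi|^{-1}\}$. As $(b_j)$ is lacunary, the kernel of $L_2$ satisfies the hypotheses of Lemma \ref{tools}(ii). The same holds for $L_1$. So $L_1$ is bounded on $L^p$ and $L_2$ on $L^q$, and it remains to bound $\Pi$.

Sum first in $k$ when $i\ge0$, and first in $i$ when $i<0$. The inner sums telescope, and
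$$\Pi(f,g)=fg-P_{a_0}f\cdot P_{b_0}g+\sum_{i\ge0}u_i\,P_{b_{i+1}}g-\sum_{k<0}v_k\,P_{a_k}f.$$
By \eqref{scales}, $b_{i+1}\ge4a_{i+1}$ for all but $O(1)$ indices $i\ge0$. For these $i$, the Fourier transform of $u_iP_{b_{i+1}}g$ is supported where $a_i|\xi|\approx1$. By Lemma \ref{tools}(iii) and (i), the sum of these terms has $L^r$ quasi-norm at most a constant times
$$\Big\|Mg\cdot\Big(\sum_i|u_i|^2\Big)^{\frac12}\Big\|_r\ls\|f\|_p\|g\|_q.$$
Likewise $a_k\ge4b_{k+1}$ for all but $O(1)$ indices $k<0$. For these $k$, the Fourier transform of $v_kP_{a_k}f$ is supported where $b_k|\xi|\approx1$, and the same argument applies. Each of the $O(1)$ remaining terms is pointwise $\ls Mf\cdot Mg$. Hence $\|\Pi(f,g)\|_r\ls\|f\|_p\|g\|_q$, and
\begin{equation}\label{H1}
\|H^1_\gamma(f,g)\|_r\ls\|f\|_p\|g\|_q.
\end{equation}

\section{The $L^4(\R)\times L^4(\R)\to L^2(\R)$ decay of $R_j^{m,n}(f,g)$}\label{s4}

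\begin{proposition}\label{decay}
Let $|j|\ge J$, $m,n\in\Z$ and $N:=\max\{|m|,|n|\}$. Then
$$\|R_j^{m,n}(f,g)\|_2\ls2^{-N/21}\|f\|_4\|g\|_4.$$
If $m,n\ge0$, then $T_j^{m,n}$ obeys the same estimate.
\end{proposition}

The proof rests on the next lemma.

\subsection{A smoothing estimate by the $TT^*$ argument}

\begin{lemma}\label{smooth}
Let $S\subset[-A,A]$ be a compact interval. Let $\Phi\in C^3(S)$ and $\omega\in C^1(\R)$ be real, with $\omega$ supported in $S$, $\|\omega\|_{C^1}\le A$, and
$$A^{-1}\le|\Phi'|\le A,\qquad|\Phi''|\le A,\qquad|(1/\Phi')''|\ge A^{-1}\qquad\text{on }S.$$
There is $\delta_0=\delta_0(A)>0$ such that, for $|\delta|\le\delta_0$ and Schwartz functions $f=F'$ and $g$ with $F$ also Schwartz, the function
$$T(x):=\int f(x+\Phi(s))\,g(x+\delta s)\,\omega(s)\dd s$$
satisfies $\|T\|_2\le C(A)\,\|F\|_4^{1/20}\|f\|_4^{19/20}\|g\|_4$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $A$. Normalize $\|f\|_4=\|g\|_4=1$. Since $\|T\|_2\ls1$ by the inequalities of Minkowski and H\"older, we may assume that $\|F\|_4\le1$.

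\medskip
{\bf Step 1: Removing $g$.} For $x\in\R$, let $K_x:L^2(\R)\to L^2[0,1]$ be the operator with kernel
$$K_x(y,z):=f(x+\delta y+\Phi(z-y))\,\omega(z-y).$$
For $0\le y\le1$ we have $T(x+\delta y)=\int_{|z|\le A+1}K_x(y,z)g(x+\delta z)\dd z$. Therefore
$$\|T\|_2^2=\int_\R\int_0^1|T(x+\delta y)|^2\dd y\dd x\le\int_\R\|K_x\|^2\int_{|z|\le A+1}|g(x+\delta z)|^2\dd z\dd x\ls\Big(\int_\R\|K_x\|^4\dd x\Big)^{\frac12}.$$
The kernel of $K_xK_x^*$ at the point $(y,y+h)$ equals $B_h(x+\delta y)$, where
$$B_h(x):=\int f(x+\Phi(s))\,\overline{f(x+\delta h+\Phi(s-h))}\,\omega(s)\omega(s-h)\dd s.$$
Now $\|K_x\|^4=\|K_xK_x^*\|^2$ is at most the squared $L^2$ norm of this kernel. Integrating in $x$, we get
\begin{equation}\label{four}
\|T\|_2^4\ls\iint|B_h(x)|^2\dd x\dd h=\int f(x_1)\overline{f(x_2)}\,\overline{f(x_3)}f(x_4)\,W\dd x\dd h\dd s\dd t,
\end{equation}
where $W:=\omega(s)\omega(s-h)\omega(t)\omega(t-h)$ and
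$$x_1:=x+\Phi(s),\quad x_2:=x+\delta h+\Phi(s-h),\quad x_3:=x+\Phi(t),\quad x_4:=x+\delta h+\Phi(t-h).$$
Here $(h,s,t)$ ranges over the bounded convex set $\Omega$ on which $s,t,s-h,t-h\in S$. The weight $W$ vanishes on the boundary of $\Omega$.

\medskip
{\bf Step 2: A vector field that moves only $x_4$.} Put $\nu:=1/\Phi'$ and
$$Q(s,h):=\frac{\nu(s-h)-\nu(s)}{1-\delta\nu(s-h)},\qquad X:=\partial_x-\nu(s)\partial_s-\nu(t)\partial_t+Q(s,h)\partial_h.$$
Plainly $Xx_1=Xx_3=0$. For $\sigma\in\{s,t\}$,
\begin{align*}
X\big(x+\delta h+\Phi(\sigma-h)\big)&=1-\Phi'(\sigma-h)\nu(\sigma)-\big(\Phi'(\sigma-h)-\delta\big)Q(s,h)\\
&=\big(\Phi'(\sigma-h)-\delta\big)\big(Q(\sigma,h)-Q(s,h)\big).
\end{align*}
Hence $Xx_2=0$, while
$$D:=Xx_4=\big(\Phi'(t-h)-\delta\big)\big(Q(t,h)-Q(s,h)\big).$$
Next,
$$\partial_sQ(s,h)=\frac{\nu'(s-h)-\nu'(s)}{1-\delta\nu(s-h)}+\frac{\delta\nu'(s-h)\,\big(\nu(s-h)-\nu(s)\big)}{(1-\delta\nu(s-h))^2}.$$
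The first term is $\gs|h|$ in absolute value because $|\nu''|\ge A^{-1}$, and the second is $O(|\delta h|)$. For small $\delta_0$, the mean value theorem thus gives
\begin{equation}\label{Dlow}
|D|\gs|h|\,|s-t|\qquad\text{on }\Omega.
\end{equation}
The functions $W$ and $D$ and the coefficients of $X$ do not depend on $x$, and their $C^1$ norms on $\Omega$ are $O(1)$.

\medskip
{\bf Step 3: Integration by parts.} Let $0<\varepsilon\le1$, and insert
$$1=\frac{\varepsilon^2}{D^2+\varepsilon^2}+\frac{D^2}{D^2+\varepsilon^2}$$
into \eqref{four}. The first summand is at most $(\varepsilon/|D|)^{1/2}$. By H\"older's inequality in $x$ and \eqref{Dlow}, its contribution is
$$\ls\varepsilon^{\frac12}\int_\Omega|h|^{-\frac12}|s-t|^{-\frac12}\dd h\dd s\dd t\ls\varepsilon^{\frac12}.$$
By Step 2, $D\,f(x_1)\overline{f(x_2)}\,\overline{f(x_3)}f(x_4)=X\big[f(x_1)\overline{f(x_2)}\,\overline{f(x_3)}F(x_4)\big]$. So the second summand contributes
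$$-\int f(x_1)\overline{f(x_2)}\,\overline{f(x_3)}F(x_4)\,\operatorname{div}\Big(\frac{WD}{D^2+\varepsilon^2}\,X\Big)\dd x\dd h\dd s\dd t.$$
The divergence is $O(\varepsilon^{-2})$, so this is $O(\varepsilon^{-2}\|F\|_4)$, again by H\"older's inequality in $x$. Taking $\varepsilon:=\|F\|_4^{2/5}$ gives $\|T\|_2^4\ls\|F\|_4^{1/5}$.
\end{proof}

\subsection{Proof of Proposition \ref{decay}}

Normalize $\|f\|_4=\|g\|_4=1$, and put $u:=u_{j-m}$, $v:=v_{j-n}$, $\lambda:=a_j/a_{j-m}=2^m$ and $\mu:=b_j/b_{j-n}$. By \eqref{scales}, $\mu\ge2^n$ if $n\ge0$, and $\mu\le2^n$ if $n\le0$. We have $\|u\|_4,\|v\|_4\ls1$. By Bernstein's inequality, $u=U'$ and $v=V'$ with
$$a_j\|u'\|_4\ls\lambda,\qquad\|U\|_4\ls a_j/\lambda,\qquad b_j\|v'\|_4\ls\mu,\qquad\|V\|_4\ls b_j/\mu.$$

Since $\|v(\cdot-y)-v\|_4\le|y|\,\|v'\|_4$, and similarly for $u$,
\begin{equation}\label{e1}
\|T_j(u,v)-T_j(u,1)v\|_2\ls\mu,\qquad\|T_j(u,v)-uT_j(1,v)\|_2\ls\lambda.
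\end{equation}
Next, $u(x-a_jt)=-a_j^{-1}\partial_t[U(x-a_jt)]$ and $v(x-b_j\Gamma_j(t))=-(b_j\Gamma_j'(t))^{-1}\partial_t[V(x-b_j\Gamma_j(t))]$. One integration by parts in $t$ therefore gives
\begin{equation}\label{e2}
\|T_j(u,v)\|_2\ls\min\Big\{\frac{1+\mu}\lambda,\frac{1+\lambda}\mu\Big\},\qquad\|T_j(u,1)v\|_2\ls\frac1\lambda,\qquad\|uT_j(1,v)\|_2\ls\frac1\mu.
\end{equation}
Finally, we claim that
\begin{equation}\label{e3}
\|T_j(u,v)\|_2\ls\min\{\lambda,\mu\}^{-1/20}.
\end{equation}
We treat the part $t>0$ of the integral; the part $t<0$ differs only in signs. If $j\ge J$, rescale $x$ by $b_j$. Apply Lemma \ref{smooth} with $\Phi=-\Gamma_j$, $\delta=-a_j/b_j$, and $v(b_j\,\cdot)$ as the first function. This gives the bound $\mu^{-1/20}$. If $j\le-J$, rescale $x$ by $a_j$ and substitute $s=\Gamma_j(t)$. Apply the lemma with $\Phi=-\Gamma_j^{-1}$, $\delta=-b_j/a_j$, $\omega=(w/\Gamma_j')\circ\Gamma_j^{-1}$, and $u(a_j\,\cdot)$ as the first function. This gives the bound $\lambda^{-1/20}$. In both cases \eqref{uniform} and \eqref{curv} verify the hypotheses, with $A$ independent of $j$.

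Suppose that $m,n\ge0$, so that $\lambda,\mu\ge1$. Multiply the $\frac{20}{21}$-th power of \eqref{e3} by the $\frac1{21}$-th power of the first bound in \eqref{e2}. This yields
$$\|T_j(u,v)\|_2\ls\max\{\lambda,\mu\}^{-1/21}\le2^{-N/21}.$$
By \eqref{e2}, the term subtracted in $R_j^{m,n}$ has norm $O(2^{-N})$.

In the remaining cases, \eqref{e1} and \eqref{e2} suffice. If $m>n$ and $n<0$, they give $\|R_j^{m,n}(f,g)\|_2\ls\min\{\mu,1/\lambda\}\le2^{-N}$. If $m\le n$ and $m<0$, they give $\|R_j^{m,n}(f,g)\|_2\ls\min\{\lambda,1/\mu\}\le2^{-N}$. \qed

\section{The boundedness of $H^2_\gamma(f,g)$}\label{s5}

\begin{proposition}\label{sum}
There is $c=c(p,q)>0$ such that, for all $m,n\in\Z$ and $N:=\max\{|m|,|n|\}$,
$$\Big\|\sum_{j\in\J}|R_j^{m,n}(f,g)|\Big\|_r\ls2^{-cN}\|f\|_p\|g\|_q.$$
If $m,n\ge0$, then $T_j^{m,n}$ obeys the same estimate.
\end{proposition}

\subsection{A vector-valued estimate without loss}

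\begin{lemma}\label{concave}
Let $\ell_j$ be a finite nondecreasing sequence of powers of $2$. Let $\E_j$ denote averaging over the dyadic intervals of length $\ell_j$. If $F_j\ge0$ are locally integrable and $0<r\le1$, then
$$\Big\|\sum_jF_j\Big\|_r\le\frac1r\Big\|\sum_j\E_jF_j\Big\|_r.$$
\end{lemma}

\begin{proof}
Put $F:=\sum_jF_j$, $G:=\sum_j\E_jF_j$ and $G_j:=\sum_{i\ge j}\E_iF_i$. We may assume that $G\in L^r$. The function $G_j$ is constant on dyadic intervals of length $\ell_j$, and $F_j=0$ almost everywhere on $\{G_j=0\}$. With the convention $0\cdot\infty=0$,
$$\int F_jG^{r-1}\le\int F_jG_j^{r-1}=\int(G_j-G_{j+1})G_j^{r-1}\le\frac1r\int\big(G_j^r-G_{j+1}^r\big).$$
Summing in $j$ gives $\int FG^{r-1}\le r^{-1}\int G^r$. By H\"older's inequality,
$$\int F^r\le\Big(\int FG^{r-1}\Big)^r\Big(\int G^r\Big)^{1-r}\le r^{-r}\int G^r.\qedhere$$
\end{proof}

\begin{lemma}\label{vector}
Suppose that $r\le1$, or that $p,q\ge2$. Then
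$$\Big\|\sum_{j\in\J}|T_j(f_j,g_j)|\Big\|_r\ls\|(f_j)\|_{L^p(\ell^2)}\|(g_j)\|_{L^q(\ell^2)}.$$
\end{lemma}

\begin{proof}
{\bf Case I: $r\le1$.} Let $\ell_j$ be the largest power of $2$ not exceeding $\max\{a_j,b_j\}$. By \eqref{jac} and \eqref{trans}, for every interval $I$ of length $\ell_j$,
$$\frac1{|I|}\int_I|T_j(f_j,g_j)|\ls\frac1{|I|^2}\int_{CI}|f_j|\int_{CI}|g_j|.$$
Thus $\E_j|T_j(f_j,g_j)|\ls Mf_j\cdot Mg_j$. By Lemma \ref{concave}, the quantity to be estimated is $\ls\|\sum_jMf_j\cdot Mg_j\|_r$. Now apply the Cauchy--Schwarz inequality, H\"older's inequality and Lemma \ref{tools}(i).

\medskip
{\bf Case II: $p,q\ge2$.} Let $A_cf(x)$ be the mean of $f$ over $[x-Cc,x+Cc]$, with $C$ large. The Cauchy--Schwarz inequality in $t$ gives $|T_j(f_j,g_j)|^2\ls A_{a_j}(|f_j|^2)\,A_{b_j}(|g_j|^2)$. The quantity to be estimated is therefore
$$\ls\Big\|\sum_jA_{a_j}(|f_j|^2)\Big\|_{p/2}^{\frac12}\Big\|\sum_jA_{b_j}(|g_j|^2)\Big\|_{q/2}^{\frac12}.$$
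For $h\ge0$ we have $\int h\sum_jA_{a_j}(|f_j|^2)\le\int Mh\sum_j|f_j|^2$, and $M$ is bounded on $L^{(p/2)'}$. By duality, the first factor is $\ls\|(f_j)\|_{L^p(\ell^2)}$. The second is treated in the same way.
\end{proof}

\subsection{Proof of Proposition \ref{sum} and Theorem \ref{thm1}}

Fix $m,n$. Let $B_j$ stand for $R_j^{m,n}$, or for $T_j^{m,n}$ if $m,n\ge0$. By \eqref{HL}, the term subtracted in $R_j^{m,n}$ is pointwise $\ls Mu_{j-m}\cdot Mv_{j-n}$. So Lemma \ref{vector} and Lemma \ref{tools}(i) give
\begin{equation}\label{noloss}
\Big\|\sum_{j\in\J}|B_j(f,g)|\Big\|_r\ls\|f\|_p\|g\|_q\qquad\text{if }r\le1\text{ or }p,q\ge2.
\end{equation}

In particular, each $B_j$ maps $L^{4/3}\times L^{4/3}$ to $L^{2/3}$ with norm $O(1)$. Interpolating with Proposition \ref{decay}, we see that it maps $L^2\times L^2$ to $L^1$ with norm $O(2^{-N/42})$. Moreover, $B_j(f,g)$ depends only on the restrictions of $\hat f$ and $\hat g$ to the annuli $\{a_{j-m}|\xi|\approx1\}$ and $\{b_{j-n}|\xi|\approx1\}$. These have bounded overlap as $j$ varies. By the Cauchy--Schwarz inequality and Plancherel's theorem,
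\begin{equation}\label{L2}
\Big\|\sum_{j\in\J}|B_j(f,g)|\Big\|_1\ls2^{-N/42}\|f\|_2\|g\|_2.
\end{equation}

We now apply Lemma \ref{tools}(iv) to the bilinear operators $\sum_{j\in\J}\epsilon_j(x)B_j(f,g)(x)$, where the $\epsilon_j$ are arbitrary measurable functions with $|\epsilon_j|\le1$. The points $(\frac1p,\frac1q)$ covered by \eqref{noloss} have the whole open square $(0,1)^2$ as their convex hull. So the bound in \eqref{noloss} holds throughout this square. Every point of the square is a convex combination of $(\frac12,\frac12)$, with positive weight, and a point of the square. Interpolation with \eqref{L2} therefore yields the factor $2^{-cN}$. Choosing $\epsilon_j$ so that $\epsilon_jB_j(f,g)=|B_j(f,g)|$ proves Proposition \ref{sum}.

Since $\|\cdot\|_r^{\min\{r,1\}}$ is subadditive, we may sum over $m$ and $n$ to get
$$\|H^2_\gamma(f,g)\|_r\ls\|f\|_p\|g\|_q.$$
Together with \eqref{dec} and \eqref{H1}, this proves \eqref{goal}, and with it Theorem \ref{thm1}. \qed

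\section{The boundedness of $M_\gamma(f,g)$}\label{s6}

For $|t|\le2$ we have $|P_{a_j}f(x-a_jt)|\ls Mf(x)$ and $|P_{b_j}g(x-b_j\Gamma_j(t))|\ls Mg(x)$. By \eqref{HL}, the first two terms in \eqref{decM} are thus $\ls Mf\cdot Mg$. Hence
$$\max_{j\in\J}|T_j(f,g)|\ls Mf\cdot Mg+\sum_{m,n\ge1}\sum_{j\in\J}|T_j^{m,n}(f,g)|,$$
and \eqref{goalM} follows from Proposition \ref{sum}. If $p=\infty$ or $q=\infty$, then \eqref{HL} gives directly $M_\gamma(f,g)\ls\|f\|_\infty Mg$ or $M_\gamma(f,g)\ls\|g\|_\infty Mf$, respectively. This proves Theorem \ref{thm2}. \qed

\end{document}
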